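\documentclass[a4paper,12pt]{article}
\usepackage{hyperref,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf A generalized Kowalevski--Clebsch Hamiltonian and new integrable cases on $e(3)$ and $so(3,1)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{A new integrable family on $e(3)$.}

A rigid body under axially symmetric potential and gyroscopic forces obeys the equations
\begin{equation}\label{eqs}
M_t=M\times\frac{\partial H}{\partial M}+\Gamma\times\frac{\partial H}{\partial\Gamma},\qquad
\Gamma_t=\Gamma\times\frac{\partial H}{\partial M},
\end{equation}
where $M=(M_1,M_2,M_3)$, $\Gamma=(\gamma_1,\gamma_2,\gamma_3)$, and $H$ has degree two in $M$. The Kirchhoff equations and the heavy top are special cases. System (\ref{eqs}) has the form $f_t=\{H,f\}$ for the member $x=0$ of the pencil
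\begin{equation}\label{br}
\{M_i,M_j\}=\varepsilon_{ijk}M_k,\qquad
\{M_i,\gamma_j\}=\varepsilon_{ijk}\gamma_k,\qquad
\{\gamma_i,\gamma_j\}=x\,\varepsilon_{ijk}M_k .
\end{equation}
The cases $x=0$, $x>0$, $x<0$ correspond to $e(3)$, $so(4)$, $so(3,1)$, and the Casimirs are
$$
I_1=\Gamma^2+xM^2,\qquad I_2=(M,\Gamma).
$$
Many Hamiltonians on $e(3)$ have an additional integral on the level $I_2=0$. Few are known to have one for all values of $I_2$, and these are called general integrable cases.

One general case is the Clebsch Hamiltonian
\begin{equation}\label{clebsch}
H=M_1^2+M_2^2+M_3^2+c_1\gamma_1^2+c_2\gamma_2^2+c_3\gamma_3^2,
\end{equation}
whose additional integral is quadratic. Another is Sokolov's generalization of the Kowalevski top,
\begin{equation}\label{sok}
\begin{aligned}
H={}&M_1^2+M_2^2+2M_3^2+2\lambda\gamma_2M_3-\lambda^2\gamma_3^2+2a\gamma_1\\
&+2k(M_3+\lambda\gamma_2)+\frac{\mu}{\sqrt{\gamma_1^2+\gamma_2^2}} .
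\end{aligned}
\end{equation}
According to \cite{sokolov}, it has an integral of fourth degree if $\mu=0$ and $x$ is arbitrary, and also if $k=x=0$. The singular term is due to Yehia \cite{yehia97}.

We construct a six-parameter family of general integrable cases. It contains (\ref{clebsch}) and, after a change of variables, both of Sokolov's families with $k=0$. The gyrostatic parameter $k$ is not included. Put
$$
\rho=\gamma_1^2+\gamma_2^2,\qquad \sigma=\sqrt{1+\kappa\rho},\qquad
N_j=\sigma M_j-\frac{\kappa I_2}{1+\sigma}\,\gamma_j\quad(j=1,2),
$$
\begin{align*}
Q&=M_3^2+(a+\lambda\beta M_3^2)(\gamma_1^2-\gamma_2^2)+2(\lambda-a\beta)M_3\gamma_1\gamma_2,\\
W&=a(\gamma_1N_2+\gamma_2N_1)-\lambda M_3(\gamma_1N_1-\gamma_2N_2),\\
D&=\sigma\big(\gamma_3+\beta(M_1\gamma_2-M_2\gamma_1)\big),
\end{align*}
and
\begin{equation}\label{H0}
\begin{aligned}
H_0={}&N_1^2+N_2^2+(\sigma^2-\kappa\gamma_3^2)\,Q+2\beta\sigma\gamma_3W-\lambda^2\rho D^2,\\
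K_0={}&\kappa Q^2-(a-\lambda\beta M_3^2)(N_1^2-N_2^2)-2(\lambda+a\beta)M_3N_1N_2\\
&+\beta^2W^2-\lambda^2(M_3D-I_2)^2-(a^2+\lambda^2Q)D^2 .
\end{aligned}
\end{equation}
Throughout the paper $a,\lambda,\beta,\kappa,\mu_0,\mu_1,\nu_0,\nu_1$ are constants with $(a,\lambda)\ne(0,0)$ and $(\nu_0,\nu_1)\ne(0,0)$.

\begin{theorem}
The functions
\begin{equation}\label{HK}
H=\frac{H_0+\mu_0+\mu_1\rho}{\nu_0+\nu_1\rho},\qquad K=K_0+(\mu_1-\nu_1H)\,Q
\end{equation}
commute on $e(3)$. They are functionally independent on every symplectic leaf with $I_1>0$, for any value of $I_2$.
\end{theorem}

The proof is in Section 3, and Section 4 reduces the motion to quadratures. Two of the eight constants account for the changes $H\to{\rm const}\cdot H+{\rm const}$, which leaves six. On a leaf, $H$ has degree two in $M$ and $K$ has degree at most four. If $I_1=1$, $\kappa>-1$, $\nu_0>0$ and $\nu_0+\nu_1>0$, then both are real analytic on the whole leaf. For $\kappa=\nu_1=0$ they are polynomials in $M$ and $\Gamma$.

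The simplest new case is $\kappa=\beta=\nu_1=\mu_0=0$, $\nu_0=1$. After adding a multiple of $I_1$, we get the following deformation of the Clebsch Hamiltonian:
\begin{equation}\label{cub}
\begin{aligned}
H={}&M_1^2+M_2^2+M_3^2+2\lambda M_3\gamma_1\gamma_2-\lambda^2(\gamma_1^2+\gamma_2^2)\gamma_3^2\\
&+c_1\gamma_1^2+c_2\gamma_2^2+c_3\gamma_3^2 .
\end{aligned}
\end{equation}
It describes a particle on the round sphere in a potential and a magnetic field. The magnetic field is the sum of a monopole and a term proportional to $\lambda\gamma_1\gamma_2\gamma_3$. In the variables
$$
L_1=M_1-\lambda\gamma_2\gamma_3,\qquad L_2=M_2-\lambda\gamma_1\gamma_3,\qquad L_3=M_3
$$
the system is cyclically symmetric. Define $\omega_1=L_1+\lambda\gamma_2\gamma_3$, $P_1=L_1^2+2\lambda L_1\gamma_2\gamma_3$ and their cyclic permutations. Then $H=\sum(P_i+c_i\gamma_i^2)$, and the additional integral is cubic in $M$:
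\begin{equation}\label{I3}
I_3=2\lambda L_1L_2L_3+\sum c_iP_i-c_2c_3\gamma_1^2-c_3c_1\gamma_2^2-c_1c_2\gamma_3^2 .
\end{equation}
For $c_1=\mu_1+a$, $c_2=\mu_1-a$, $c_3=0$ we have $I_3=\mu_1H-K-\mu_1^2I_1-\lambda^2I_2^2$.

This case can also be checked directly. If the dot denotes $\frac12\,d/dt$, equations (\ref{eqs}) give
\begin{gather*}
\dot\gamma_1=\gamma_2\omega_3-\gamma_3\omega_2,\qquad
\dot L_1=\lambda(\gamma_2^2-\gamma_3^2)L_1+(c_3-c_2)\gamma_2\gamma_3,\\
\dot P_1=2(c_3-c_2)\gamma_2\gamma_3\omega_1+2\lambda L_1\gamma_1(L_2\gamma_2-L_3\gamma_3)
\end{gather*}
and the cyclic permutations of these relations. In $\dot I_3$ the coefficients of $L_1L_2L_3$, of $L_2L_3\gamma_2\gamma_3$ and of $\gamma_2\gamma_3\omega_1$ vanish separately, with no condition on $I_2$. We show in Section 5 that for $\lambda\ne0$ there is no additional integral of lower degree.

\section{The corresponding integrable case on $so(3,1)$ and $so(4)$.}

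Theorem 1 has a counterpart in which $x$ and $\mu$ are both non-zero. We use the Poisson map of Komarov, Sokolov and Tsiganov \cite[Proposition 3]{kst}: if $(M,g)$ satisfy the $e(3)$ brackets and $\beta^2g^2=-x$, then $M$ and
\begin{equation}\label{map}
\Gamma=g+\beta\,M\times g
\end{equation}
satisfy (\ref{br}). The inverse map is
\begin{equation}\label{inv}
g=\frac{\Gamma-\beta\,M\times\Gamma+\beta^2I_2\,M}{1+\beta^2M^2},\qquad
I_2^2\beta^4+I_1\beta^2+x=0 .
\end{equation}
Here $\beta$ is a function of the Casimirs, so it is constant on each leaf.

\begin{theorem}
Let $g$ be given by (\ref{inv}). Then the Hamiltonian
\begin{equation}\label{so31}
H=M_1^2+M_2^2+2M_3^2+2\lambda\gamma_2M_3-\lambda^2\gamma_3^2+2a\gamma_1+\frac{\mu}{\sqrt{g_1^2+g_2^2}}
\end{equation}
has an additional integral with respect to (\ref{br}). In the variables $(M,g)$ this integral has degree four in $M$.
\end{theorem}

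For $x<0$ and $I_2\ne0$ the equation for $\beta$ has exactly one positive root, so (\ref{so31}) is real on $so(3,1)$. On $so(4)$ its last term is complex. For $\mu=0$, and for $x=\beta=0$, we recover the two families (\ref{sok}) with $k=0$.

We shall see that (\ref{so31}) on a leaf with $g^2=1$ is the member
$$
\kappa=I_1=1,\qquad \nu_0=\mu_1=0,\qquad \nu_1=1,\qquad \mu_0=\mu
$$
of the family (\ref{HK}). The sphere of Theorem 1 covers the sphere $g^2=1$ twice, by the Levi-Civita type map $g_1+ig_2=(\gamma_1+i\gamma_2)^2$, $g_3=\sigma\gamma_3$. Thus the Clebsch case ($\kappa=0$) and the Kowalevski case ($\kappa=1$) are joined by systems that are integrable for every value of $I_2$.

\section{Generalization and proofs.}

Both theorems follow from one statement in canonical variables $\rho,p,\phi,J$, whose non-zero brackets are $\{\rho,p\}=\{\phi,J\}=1$. Take a constant $\ell$ and a non-zero polynomial $F(\rho)=f_2\rho^2+f_1\rho+f_0$. Put
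\begin{gather*}
z=\sqrt{-F(\rho)},\qquad n=\ell/z,\qquad r=1-\beta\rho p,\\
u=(a-i\lambda J)e^{i\phi},\qquad v=1+i\beta J,\qquad \zeta=\rho p+i(J-n),\\
X+iV=uv,\qquad m+is=\bar v\zeta,\qquad w=\re(u\zeta).
\end{gather*}
Explicitly, $m=\rho p+\beta J(J-n)$ and $s=Jr-n$. Complex variables and parameters are allowed. In that case $\re$, $\im$ and the bar refer only to the explicit $i$. Define
\begin{equation}\label{b}
\begin{aligned}
Q&=J^2+\rho X,\\
b_1&=\rho^{-1}|\zeta|^2+2\beta w-\lambda^2\rho r^2,\\
b_2&=\rho^{-1}\re(u\bar v\zeta^2)+\beta^2w^2-\lambda^2s^2-(a^2+\lambda^2Q)r^2 .
\end{aligned}
\end{equation}

\begin{theorem}
Let
\begin{equation}\label{gen}
H_0=F'(\rho)\,Q+z^2b_1,\qquad K_0=f_2Q^2+z^2b_2 .
\end{equation}
Then the functions $H$ and $K$ defined by (\ref{HK}) commute and are functionally independent.
\end{theorem}

\noindent{\bf Proof.} To each point of the phase space we attach three points of a curve that depends only on $H$ and $K$. We then write the symplectic form in terms of these points.

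\smallskip
{\it Step 1. A factorization.} Consider the following polynomials in an auxiliary variable $q$:
\begin{gather*}
Y=Q+\rho q,\qquad \Lambda=a^2+\lambda^2Y,\qquad G=1+\beta^2Y,\qquad S=\Lambda G-q^2,\\
A=Y-nJ,\qquad T=A-\beta\rho p\,Y=rY-nJ,\qquad U=q(\beta A+\rho p)+Gw,\\
B=q^2+b_1q+b_2,\qquad E=YB+n^2(\Lambda-q^2).
\end{gather*}
Put $\xi=Y-J^2=\rho(q+X)$. We claim that
\begin{equation}\label{fact}
\Psi:=ST^2-YU^2=-G\,\xi\,E .
\end{equation}
Since $T^2+Y(\beta A+\rho p)^2=G(A^2+\rho^2p^2Y)$ and $\beta A+\rho p=m+\beta\xi$, we have $\Psi=GR$, where
$$
R=\Lambda T^2-q^2(A^2+\rho^2p^2Y)-2Yq(m+\beta\xi)w-YGw^2 .
$$
The identities
\begin{gather*}
T^2+n^2\xi=Y(s^2+r^2\xi),\qquad A^2+n^2\xi=Y\big((J-n)^2+\xi\big),\\
\Lambda=|u|^2+\lambda^2\xi,\qquad G=|v|^2+\beta^2\xi
\end{gather*}
give
\begin{equation}\label{R}
\frac{R+n^2(\Lambda-q^2)\xi}{Y}
=\Big[|u|^2s^2-|q\zeta+vw|^2\Big]-\xi\Big[(q+\beta w)^2-\lambda^2s^2-\Lambda r^2\Big].
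\end{equation}
The first bracket vanishes at $q=-X$, because
\begin{equation}\label{aux}
vw-\zeta X=\tfrac12\,\bar u\,(v\bar\zeta-\bar v\zeta)=-is\bar u .
\end{equation}
Hence this bracket equals
$$
-(q+X)\big(|\zeta|^2(q-X)+2mw\big)=-\xi\rho^{-1}\big(|\zeta|^2q+\re(u\bar v\zeta^2)\big).
$$
By (\ref{b}), the right-hand side of (\ref{R}) is therefore $-\xi B$. This proves (\ref{fact}).

\smallskip
{\it Step 2. The roots.} Let $\ell\ne0$, and let $q_1,q_2,q_3$ be the roots of the cubic $E$. We claim that at a generic point of the phase space they are simple and $YST\ne0$ at each of them. If $\beta\ne0$, we also claim that they differ from the root $q_4=-X$ of $\xi$ and from the root $q_5$ of $G$.

These conditions say that certain resultants do not vanish, so it is enough to satisfy them at one point, for either branch of $z$. Fix generic $\phi,J$ and a small generic $\rho$, and let $p\to\infty$. Then
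\begin{equation}\label{asym}
b_1=\rho(1-\lambda^2\beta^2\rho^2)p^2+O(p),\qquad b_2/b_1\to\re(u\bar v)+O(\rho).
\end{equation}
So the roots behave as follows.
\begin{itemize}
\item One root tends to infinity, and so do $Y,S,T$ at this root.
\item At the second root $Y=O(p^{-2})$, $S\to a^2-Q^2/\rho^2$ and $T\to-nJ$. Here $Y\ne0$, since $Y=0$ gives $E=n^2(a^2-Q^2/\rho^2)\ne0$.
\item The third root tends to $-\re(u\bar v)+O(\rho)$. There $Y\to J^2+O(\rho)$ and $S\to(\im u\bar v)^2+O(\rho)$. The limit of $T$ is $\infty$ if $\beta\ne0$ and $J(J-n)$ if $\beta=0$.
\end{itemize}
Since $\re(u\bar v)\ne X$ for $\beta\ne0$, both claims follow.

At $q_4$ we have $Y=J^2$, $S=V^2$, $T=Js$ and, by (\ref{aux}),
\begin{equation}\label{U4}
U=|v|^2w-Xm=\re\big(\bar v(vw-\zeta X)\big)=-sV .
\end{equation}
At $q_5$ we have $Y=-\beta^{-2}$, $S=-q_5^2$ and $T=-r\beta^{-2}-nJ$. So, generically, $q_4\ne q_5$ and $YST\ne0$ at these two roots as well. For each root put
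$$
Y_i=Y(q_i),\qquad y_i=Y_i\,U(q_i)/T(q_i).
$$
Then $y_i^2=Y_iS(q_i)\ne0$.

\smallskip
{\it Step 3. The symplectic form.} We show that
\begin{equation}\label{form}
\Omega:=d\rho\wedge dp+d\phi\wedge dJ=\sum_{i=1}^3\frac{dq_i\wedge dY_i}{2y_i}.
\end{equation}
By continuity we may assume that $\beta\ne0$. Let $\delta$ be the differential on the phase space at fixed $q$. At a simple root of $\Psi$ we have $dq_i=-\delta\Psi/\Psi_q$ and $dY_i=\delta Y+\rho\,dq_i$. The form $\delta S$ is proportional to $\delta Y$, and at the root $ST=y_iU$ and $YU=y_iT$. Therefore
\begin{equation}\label{res}
\frac{dq_i\wedge dY_i}{2y_i}=\left.\frac{(T\,\delta U-U\,\delta T)\wedge\delta Y}{\Psi_q}\right|_{q=q_i},\qquad i=1,\dots,5 .
\end{equation}
The leading terms in $q$ are
$$
T=\rho r\,q+\dots,\quad U=\beta\rho\,q^2+\dots,\quad \delta Y=q\,d\rho+\dots,\quad \Psi=-\beta^2\rho^3q^5+\dots
$$
So the numerator in (\ref{res}) has degree four in $q$, with leading coefficient $\beta^2\rho^3\,dp\wedge d\rho$. By the residue theorem, the five forms (\ref{res}) add up to $d\rho\wedge dp$.

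The fifth form is zero, since $Y_5$ is constant. For the fourth, (\ref{U4}) gives $y_4=-JV$, while $dq_4\wedge dY_4=-dX\wedge d(J^2)=2JV\,d\phi\wedge dJ$. Hence the fourth form is $-d\phi\wedge dJ$, and (\ref{form}) follows.

\smallskip
{\it Step 4. Commutativity.} Regard $q$ and $Y$ as independent variables and put
\begin{equation}\label{curve}
\begin{aligned}
C&=f_2Y^2+f_1Yq+f_0q^2+\mu_1Y+\mu_0q-H(\nu_1Y+\nu_0q)-K,\\
\Phi&=YC-\ell^2(a^2+\lambda^2Y-q^2).
\end{aligned}
\end{equation}
On the line $Y=Q+\rho q$, formulas (\ref{HK}) and (\ref{gen}) give
$$
C=Fq^2+(F'Q-H_0)\,q+f_2Q^2-K_0=FB,\qquad \Phi=FE .
$$
Thus $\Phi(q_i,Y_i)=0$ for $i=1,2,3$. Differentiating, we get
$$
\Phi_q\,dq_i+\Phi_Y\,dY_i=Y_i\big((\nu_1Y_i+\nu_0q_i)\,dH+dK\big).
$$
The roots are simple, so $\Phi_q$ and $\Phi_Y$ do not both vanish at $(q_i,Y_i)$. Let $\tau_i=dq_i/\Phi_Y$, or $\tau_i=-dY_i/\Phi_q$ where $\Phi_Y=0$. Then (\ref{form}) becomes
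\begin{equation}\label{theta}
\begin{gathered}
\Omega=\theta_1\wedge dH+\theta_2\wedge dK,\\
\theta_1=\sum_{i=1}^3\frac{Y_i(\nu_1Y_i+\nu_0q_i)}{2y_i}\,\tau_i,\qquad
\theta_2=\sum_{i=1}^3\frac{Y_i}{2y_i}\,\tau_i .
\end{gathered}
\end{equation}
Since $\Omega$ is non-degenerate, $dH$ and $dK$ are independent. By (\ref{theta}) their common level surfaces are Lagrangian, so $\{H,K\}=0$. This identity extends by continuity to all points and to $\ell=0$.

\smallskip
{\it Step 5. Independence for every $\ell$.} Both functions have degree at most two in $p$. By (\ref{asym}), the coefficient of $p^2$ in $H$ is a non-zero function $h(\rho)$. The coefficient of $p^2$ in $K$ is $h\chi$, where
$$
\chi=\nu_0\re(u\bar v)-\nu_1J^2+O(\rho).
$$
In the Jacobians of $(H,K)$ with respect to $(p,\phi)$ and $(p,J)$, the coefficients of $p^3$ are $2h^2\chi_\phi$ and $2h^2\chi_J$. They are not both identically zero. $\square$

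\medskip
\noindent{\bf Proof of Theorem 1.} Write $\gamma=\gamma_1+i\gamma_2$ and $N=N_1+iN_2$. On the part $\rho\gamma_3\ne0$ of a leaf we use the local coordinates
$$
\rho=|\gamma|^2,\qquad e^{i\phi}=\frac{\gamma^2}{\rho},\qquad J=M_3,\qquad
p=\frac{\gamma_1M_2-\gamma_2M_1}{\rho\gamma_3}.
$$
The functions $\rho$ and $p$ commute with $M_3$, and $\{\gamma,M_3\}=i\gamma$, $\{\gamma,p\}=\gamma/\rho$. So the only non-zero brackets are $\{\rho,p\}=\{\phi,J\}=2$. The common factor 2 does not affect commutativity. Take
$$
F=(1+\kappa\rho)(\rho-I_1),\qquad z=\sigma\gamma_3,\qquad \ell=I_2 .
$$
Then $f_2=\kappa$, $F'=\sigma^2-\kappa\gamma_3^2$, and
$$
z\zeta=-i\big(\sigma\bar\gamma(M_1+iM_2)-(\sigma-1)I_2\big)=-i\bar\gamma N .
$$
It follows that $zw=W$, $zr=D$, $zs=M_3D-I_2$, and
\begin{gather*}
z^2\rho^{-1}|\zeta|^2=|N|^2,\\
z^2\rho^{-1}\re(u\bar v\zeta^2)=-\re\big((a-i\lambda M_3)(1-i\beta M_3)N^2\big).
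\end{gather*}
The two definitions of $Q$ agree, so (\ref{gen}) coincides with (\ref{H0}). Theorem 3 applies, and $\{H,K\}=0$ extends to $\rho\gamma_3=0$ by continuity. $\square$

\medskip
\noindent{\bf Proof of Theorem 2.} In the $e(3)$ variables $(M,g)$, the coordinates
$$
\rho e^{i\phi}=g_1+ig_2,\qquad J=M_3,\qquad p=\frac{g_1M_2-g_2M_1}{\rho g_3}
$$
are canonical on a leaf. Take $F=\rho^2-g^2$, $z=g_3$ and $\ell=(M,g)$. Then $z\zeta=-i(g_1-ig_2)(M_1+iM_2)$, and with $\Gamma$ as in (\ref{map}) we find
\begin{gather*}
zw=\rho\,(aM_2-\lambda M_1M_3),\qquad zr=\gamma_3,\\
Q=M_3^2+(a+\lambda\beta M_3^2)g_1+(\lambda-a\beta)M_3g_2 .
\end{gather*}
Hence
$$
H_0/\rho=M_1^2+M_2^2+2Q+2\beta g_3(aM_2-\lambda M_1M_3)-\lambda^2\gamma_3^2 .
$$
By (\ref{map}), this is (\ref{so31}) without its last term. It remains to apply Theorem 3 with $\nu_0=\mu_1=0$, $\nu_1=1$, $\mu_0=\mu$. $\square$

\medskip
For $\kappa=I_1=1$ in the first proof and $g^2=1$ in the second, both use $F=\rho^2-1$. This gives the covering described in Section 2.

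\section{Quadratures.}

Let $\ell\ne0$ and fix the values of $H$ and $K$. Put $\eta_i=\ell y_i/Y_i$. The three points $(q_i,Y_i,\eta_i)$ lie on the curve
\begin{equation}\label{g4}
\Phi(q,Y)=0,\qquad \eta^2=\tilde C(q,Y):=C+\ell^2\beta^2(a^2+\lambda^2Y),
\end{equation}
because $\Phi=Y\tilde C-\ell^2S$ and $y_i^2=Y_iS(q_i)$.

For generic parameters this curve has genus four. Indeed, $\tilde C$ is then a generic conic, and the line $Y=0$ meets the cubic $\Phi=0$ in three distinct points, one of them at infinity. These are the only base points of the system of cubics, so the cubic is smooth by Bertini's theorem. The double covering (\ref{g4}) is branched at the six points where $\tilde C=0$ meets the conic $S=0$ or the line at infinity.

\begin{theorem}
Let $\ell\ne0$. Along a generic solution of $f_t=\{H,f\}$, with $H$ as in Theorem 3, the three points satisfy
\begin{equation}\label{abel}
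\sum_{i=1}^3\frac{dq_i}{\Phi_Y}=0,\qquad
\sum_{i=1}^3\frac{dq_i}{\eta_i\Phi_Y}=0,\qquad
\sum_{i=1}^3\frac{(\nu_1Y_i+\nu_0q_i)\,dq_i}{\eta_i\Phi_Y}=-\frac{2}{\ell}\,dt,
\end{equation}
where $\Phi_Y$ is taken at $(q_i,Y_i)$. These equations determine the motion of the points, and $\rho,p,e^{i\phi},J$ are algebraic functions of the points.
\end{theorem}

\noindent{\bf Proof.} On a level surface of $H$ and $K$ we have
$$
\tau_i=-\frac{dQ+q_i\,d\rho}{F\,E_q(q_i)}.
$$
Since $E$ is cubic, $\sum\tau_i=0$, which is the first equation. By (\ref{theta}), $\theta_2=0$ and $\theta_1=-dt$ along the flow, which gives the other two.

By (\ref{form}), the algebraic map from the phase space to triples of points is an immersion, so it has a local algebraic inverse on its image. The image of a level surface has the tangent plane $\sum\tau_i=0$, on which $\theta_1$ and $\theta_2$ are independent. Hence the three equations (\ref{abel}) are independent. $\square$

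\medskip
For the Hamiltonians of Theorem 1 one should replace $t$ by $2t$ in (\ref{abel}). Theorem 4 covers the new case (\ref{cub}). It also covers the Yehia and Sokolov systems (\ref{sok}) with $k=x=0$, $\mu\ne0$ and $I_2\ne0$.

\section{The degree of the additional integral.}

Fix a real leaf $I_1=1$, $I_2=\ell$ of $e(3)$. By a polynomial integral we mean an integral on this leaf that is polynomial in $M$, with coefficients smooth on the sphere $\Gamma^2=1$.

\begin{theorem}
Let the parameters be real and $\lambda\ne0$.

(i) Every polynomial integral of (\ref{cub}) is a polynomial in $H$ and $I_3$. So the least degree of an additional integral is three.

(ii) Fix $a,\lambda,\mu_0,\mu_1,\ell$ and $\nu_0=1$. For all sufficiently small $(\kappa,\beta,\nu_1)\ne(0,0,0)$, the least degree of an additional polynomial integral of the Hamiltonian in Theorem 1 is four.
\end{theorem}

\noindent{\bf Proof.} (i) Leading parts of polynomials on the leaf are functions on $T^*S^2$, which is the leaf $I_2=0$. Let $I$ be an integral of degree $d$. Its leading part commutes with $M^2$, so it is a Killing tensor of the round sphere. Every such tensor is a polynomial in Killing vectors \cite{thompson}. Thus $I=P(M)+I'$, where $P$ is homogeneous of degree $d$ and $\deg I'<d$. The terms of degree $d$ in $\{H,I\}=0$ give
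$$
\{M^2,I'_{d-1}\}+2\lambda\{M_3\gamma_1\gamma_2,P\}=0\quad\text{on }T^*S^2,
$$
where $I'_{d-1}$ is the part of $I'$ of degree $d-1$. We average this equation over the periodic flow of $|M|$, which preserves $P$. The first term drops out, and the mean value of $\gamma_1\gamma_2$ is $-M_1M_2/(2M^2)$. Hence $\{M_1M_2M_3,P\}=0$.

It follows that $P$ is constant on the connected set $M^2=1$, $M_1M_2M_3=0$. For odd $d$ the constant is zero. So $P-{\rm const}\cdot(M^2)^{d/2}$ is divisible by $M_1M_2M_3$, and the quotient again commutes with $M_1M_2M_3$. By induction, $P$ is a polynomial in $M^2$ and $M_1M_2M_3$. Subtracting the same polynomial in $H$ and $I_3/(2\lambda)$ from $I$ lowers the degree, and induction on $d$ proves (i).

(ii) On polynomials of degree at most four, the map $I\mapsto\{H,I\}$ is a first order linear differential operator between vector bundles over the sphere. Its symbol at a non-zero covector is multiplication by a polynomial of degree one in the momenta, so the symbol is injective. By the elliptic estimate and Rellich's lemma, the dimension of the kernel cannot increase under a small change of the coefficients. By (i), this dimension is four at $\kappa=\beta=\nu_1=0$. So for nearby parameters the kernel is spanned by $1,H,H^2,K$.

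It remains to check that the quartic part $K^{(4)}$ of $K$ is not a multiple of the quartic part of $H^2$. The latter is positive definite, whereas $K^{(4)}$ is divisible by $M_3^2$. So we only have to exclude $K^{(4)}=0$. At $\gamma_1=\gamma_2=0$ we have
$$
K^{(4)}/M_3^2=\lambda\beta(M_1^2-M_2^2)-\nu_1(M_1^2+M_2^2).
$$
This vanishes only if $\beta=\nu_1=0$, and in that case $K^{(4)}=\kappa M_3^4\ne0$. $\square$

\medskip
Point and gauge transformations preserve degrees. Therefore, for $\lambda\ne0$, they cannot reduce (\ref{cub}) to the Clebsch or Steklov--Lyapunov case, or to any other case with a linear or quadratic additional integral.

\section{Historical remarks.}

The homogeneous quadratic part of (\ref{sok}) was found on $e(3)$ by Sokolov \cite{soktmf} and on $so(4)$ by Borisov, Mamaev and Sokolov \cite{bms}. The other terms were added in \cite{sokolov}. For $\mu=x=0$, Sokolov and Tsiganov \cite{st} gave a Lax pair and versions with more degrees of freedom. For $k=\mu=x=0$ the variables were separated in \cite{kst}. Yehia \cite{yehia03} lists general and conditional cases with the Kowalevski inertia tensor. Hamiltonians quadratic in both $M$ and $\Gamma$ are studied in \cite{we,sw} and surveyed in \cite{sok25}; they include cases on $so(4)$ and $so(3,1)$ with cubic and sextic integrals. The Hamiltonian (\ref{cub}) has degree four in $\Gamma$ and is not of this type. Monopole systems with quadratic integrals are treated by Veselov and Ye \cite{vy}.

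On the level $I_2=0$, large families with a quartic integral were found by Hadeler and Selivanova \cite{hs}, Yehia \cite{yehia06}, Yehia and Elmandouh \cite{ye08} and Valent \cite{valent}. Our family overlaps with theirs on that level, and we claim no novelty there. The paper \cite{ye08} also contains irreversible systems with the metrics of reduced rigid body motion. Cubic integrals for $I_2=0$ occur in the Goryachev--Chaplygin top and in the Dullin--Matveev system \cite{dm}. The leading term $M_1M_2M_3$ occurs in Gaffet's system, which has the singular potential $(\gamma_1\gamma_2\gamma_3)^{-2/3}$ (see \cite{gaffet,ts99}). To our knowledge, (\ref{cub}) is the first smooth Hamiltonian on $e(3)$ with a constant inertia tensor and an irreducible cubic integral for all values of $I_2$.

Several ideas in Section 3 come from earlier work. For $\ell=\lambda=\beta=0$ the polynomial $B$ is, up to normalization, the one used by Tsiganov \cite{ts10} to separate the Kowalevski top on the level $I_2=0$. Grigor'ev, Khudobakhshov and Tsiganov \cite{gkt} separated Yehia's deformations by two points on a curve of genus three. The new element here is the use of three collinear points on the cubic $\Phi=0$, which allows $I_2\ne0$. For $\ell=0$ this cubic splits into a line and a conic. Computing a symplectic form as a sum of residues is a standard method (see \cite{kp}). The denominator in (\ref{HK}) is an instance of the coupling constant metamorphosis \cite{hgdr}.

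\end{document}
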